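\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}

\begin{document}
\title[The constant in Enflo's inequality]{The constant in Enflo's inequality \\ for products of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enflo's inequality states that $|P|_1|Q|_1\leq \mathcal{C}_1(d)|PQ|_1$ for polynomials in any number of variables, where $|\cdot|_1$ is the $\ell^1$ norm of the coefficients and $d$ is the degree of $PQ$. For the $\ell^2$, $\ell^\infty$ and supremum norms the corresponding constant is exponential in $d$. We prove that this is false for the $\ell^p$ norm when $1\leq p<2$, and that $d\log d\ll_p\log\mathcal{C}_p(d)\ll d^2$. For at most $d^{3/2}/\log d$ variables we determine the constant up to a factor $e^{O(d)}$. The same construction shows that Malgrange's existence theorem for convolution equations fails for entire functions on $\ell^1$.
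\end{abstract}

\maketitle

\section{Introduction}
Let $P(z)=\sum_\alpha P_\alpha z^\alpha$ be a polynomial in $N$ variables with complex coefficients, and for $1\leq p<\infty$ set
\[|P|_p=\Big(\sum_\alpha |P_\alpha|^p\Big)^{1/p},\]
with the usual modification for $p=\infty$. The cancellation that can occur when two polynomials are multiplied is measured by the smallest constant $\mathcal{C}_p(d,N)$ such that
\begin{equation}\label{eq:product}
	|P|_p\,|Q|_p\leq \mathcal{C}_p(d,N)\,|PQ|_p
\end{equation}
for all homogeneous $P$ and $Q$ in $N$ variables with $\deg P+\deg Q=d$. The classical estimates of this type, due to Gelfond and Mahler (see \cite{Mahler62}), deteriorate as $N$ grows.

Enflo \cite{Enflo87} discovered that for $p=1$ the dependence on $N$ can be removed, and used this in his construction of an operator without non-trivial invariant subspaces. Beauzamy, Bombieri, Enflo and Montgomery \cite{BBEM90} extended his theorem by showing that
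\[\mathcal{C}_p(d)=\sup_{N\geq1}\mathcal{C}_p(d,N)\]
is finite for every $1\leq p\leq\infty$. Homogeneity is no restriction here, since we may add a variable.

It is known that $\mathcal{C}_2(d)$ and $\mathcal{C}_\infty(d)$ grow at most exponentially in $d$, and so do the corresponding constants for the $L^p$ norms on the polytorus and for Bombieri's norm (see \cite{BBEM90} and Lemma~\ref{lem:l2} below). Ben\'itez, Sarantopoulos and Tonge \cite{BST98} proved the same for the supremum norm on the unit ball of any complex Banach space. In Enflo's original case $p=1$ the proofs proceed by induction on the degrees. As far as we know, it has remained open whether the constant is exponential, and no bound of the form $\exp(d^{O(1)})$ has been available. Our main result settles both points.

\begin{theorem}\label{thm:main}
	Fix $1\leq p<2$. As $d\to\infty$, we have
	\[\log\mathcal{C}_p(d)\geq\Big(\frac{2-p}{4p}+o(1)\Big)\,d\log d.\]
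	Uniformly for $1\leq p<\infty$ and $d\geq2$, we have
	\[\log\mathcal{C}_p(d)\leq (\log 200)\,d^2+O(d\log d).\]
\end{theorem}

Implied constants are absolute unless a subscript indicates otherwise.

For the upper bound we draw exponentially many monomials at random from $P$ and $Q$, and keep only the coefficients that can be formed from the variables drawn. This leads to a quantitative problem about products of functions on the subsets of a finite set. The qualitative problem is that of zero divisors in the set algebra, which Pouzet \cite{Pouzet08} treated using Ramsey's theorem. We instead rescale the variables so as to minimize a norm, as in the work of Kempf and Ness \cite{KN79}, and then appeal to the case $p=2$.

The lower bound is a consequence of a more precise result, which identifies the constant in \eqref{eq:product} when the number of variables is not too large.

\begin{theorem}\label{thm:finite}
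	Uniformly for $1\leq p\leq2$, $d\geq2$ and $1\leq N\leq d^{3/2}/\log d$, we have
	\[\mathcal{C}_p(d,N)=e^{O(d)}\Big(1+\frac{N}{d}\Big)^{d\left(\frac1p-\frac12\right)}.\]
	The upper bound holds for every $N$.
\end{theorem}

The upper bound in Theorem~\ref{thm:finite} is what H\"older's inequality gives from the case $p=2$, so the point is that it is attained. In our examples the coefficients of $P$ are spread over a large part of all the available monomials, while $PQ$ has only $e^{O(d)}$ terms. That a factor can contain all monomials of a given degree although the product is far sparser was recently shown in \cite{Gaps26}, where numbers of terms are counted. Our examples are modelled on this phenomenon. They come from substituting random multilinear forms into the determinantal formula for the complete symmetric polynomial. Weissler's inequality \cite{Bayart02,Weissler80} allows us to estimate the $\ell^p$ norms of the powers of these forms by computing second moments.

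\begin{remark}
	Take $p=1$ and $N=\lfloor d^{3/2}/\log d\rfloor$, and replace the $j$th variable by $p_j^{-s}$, where $p_j$ is the $j$th prime. Theorem~\ref{thm:finite} then gives Dirichlet polynomials $f$ and $g$ whose product has length at most $x=p_N^d$ and for which
	\[|fg|_1\leq x^{-1/6+o(1)}\,|f|_1\,|g|_1.\]
\end{remark}

There is a gap between the two bounds in Theorem~\ref{thm:main}, which we have not been able to close.

\begin{problem}
	Is $\log\mathcal{C}_1(d)\ll d\log d$? Is $\log\mathcal{C}_p(d)\ll d$ for $2<p<\infty$?
\end{problem}

Exponential bounds for products are what one needs in order to divide entire functions of exponential type. Such a division underlies Malgrange's theorem \cite{Malgrange56} that every non-zero convolution operator on the entire functions on $\mathbb{C}^N$ is surjective. Here a convolution operator is a continuous linear operator that commutes with translations. Gupta \cite{Gupta70} extended the theorem to the nuclearly entire functions of bounded type on a Banach space. We will show in Theorem~\ref{thm:malgrange} that it does not extend to the space $H_b(\ell^1)$ of all entire functions on $\ell^1$ that are bounded on bounded sets. We know of no earlier counterexample for a space $H_b(E)$.

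\subsection*{Organization} Section~\ref{sec:est} contains the case $p=2$ and our estimates for random multilinear forms. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Convolution equations are treated in Section~\ref{sec:conv}.

\section{Preliminary estimates}\label{sec:est}
We equip the polytorus $\mathbb{T}^N$ with its normalized Haar measure, so that $|F|_2=\|F\|_{L^2(\mathbb{T}^N)}$. The following lemma is known up to the value of the constant. We include a short proof by restriction to complex lines, in the manner of \cite{BST98}. The polynomials need not be homogeneous.

\begin{lemma}\label{lem:l2}
	If $\deg F+\deg G\leq d$, then $|F|_2\,|G|_2\leq3^d\,|FG|_2$.
\end{lemma}
\begin{proof}
	For $z,w\in\mathbb{T}^N$ and $\zeta\in\mathbb{C}$, set
	\[u(\zeta)=\frac{1+\zeta}{2}\,z+\frac{1-\zeta}{2}\,w,\qquad a(\zeta)=F(u(\zeta)),\qquad b(\zeta)=G(u(\zeta)).\]
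	The Mahler measure $M$ of polynomials in one variable is multiplicative, and satisfies $2^{-\deg a}\max_{\mathbb{T}}|a|\leq M(a)\leq\|a\|_{L^2(\mathbb{T})}$. Hence
	\[|F(z)G(w)|^2=|a(1)b(-1)|^2\leq4^dM(ab)^2\leq4^d\,\|ab\|_{L^2(\mathbb{T})}^2.\]
	Now let $z$ and $w$ be independent and uniformly distributed. For fixed $\zeta\in\mathbb{T}$ the coordinates of $u(\zeta)$ are independent, rotation invariant and of modulus at most $\sqrt2$. Distinct monomials in $u(\zeta)$ are therefore orthogonal, and
	\[\mathbb{E}|(FG)(u(\zeta))|^2\leq2^d|FG|_2^2.\]
	We conclude that $|F|_2^2|G|_2^2\leq8^d|FG|_2^2$.
\end{proof}

We will use the following special case of Weissler's inequality \cite{Weissler80}, whose extension to the polytorus is due to Bayart \cite{Bayart02}.

\begin{lemma}\label{lem:weissler}
	If $F$ is a homogeneous polynomial of degree $t$ in $N$ variables, then $\|F\|_{L^2(\mathbb{T}^N)}\leq2^{t/2}\|F\|_{L^1(\mathbb{T}^N)}$.
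\end{lemma}

For positive integers $k$ and $q$, consider the random form
\begin{equation}\label{eq:L}
	L(z)=\sum_{i\in\{1,\ldots,q\}^k}\varepsilon_i\,z_{1,i_1}z_{2,i_2}\cdots z_{k,i_k}
\end{equation}
in $kq$ variables, where the $\varepsilon_i$ are independent and uniformly distributed on $\mathbb{T}$. Set
\[\lambda(t)=\big(\mathbb{E}|L^t|_p^p\big)^{1/p}\qquad\text{and}\qquad\kappa=k\Big(\frac1p-\frac12\Big)-\frac12.\]

\begin{lemma}\label{lem:powers}
	If $1\leq p\leq2$ and $t$ is an integer with $0\leq t\leq q$, then
	\[5^{-kt}\,\frac{q^{kt/p}}{(t!)^{\kappa}}\leq\lambda(t)\leq2^{kt}\,\frac{q^{kt/p}}{(t!)^{\kappa}}.\]
\end{lemma}
\begin{proof}
	For $z$ on the polytorus, $L(z)$ has the same distribution as $\sum_i\varepsilon_i$. The $2t$th absolute moment of this sum counts the pairs of $t$-tuples of indices that are permutations of each other, so $\mathbb{E}|L^t|_2^2\leq t!\,q^{kt}$. The number of monomials in $L^t$ is at most
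	\[\binom{q+t-1}{t}^k\leq\Big(\frac{(2q)^t}{t!}\Big)^k.\]
	Two applications of H\"older's inequality give
	\[\lambda(t)\leq\Big(\frac{(2q)^t}{t!}\Big)^{k\left(\frac1p-\frac12\right)}\big(t!\,q^{kt}\big)^{1/2},\]
	which implies the upper bound.

	For the lower bound, choose subsets $I_1,\ldots,I_k$ of $\{1,\ldots,q\}$ with $t$ elements each. The monomial $\prod_{j=1}^k\prod_{i\in I_j}z_{j,i}$ is an unordered product of $t$ distinct monomials of $L$ in exactly $(t!)^{k-1}$ ways. Its coefficient in $L^t$ is thus $t!$ times a sum of $(t!)^{k-1}$ distinct monomials of degree $t$ in the variables $\varepsilon_i$. This random variable has $L^2$ norm $(t!)^{(k+1)/2}$, so by Lemma~\ref{lem:weissler} its $L^p$ norm is at least $2^{-t/2}(t!)^{(k+1)/2}$. Summing over the sets $I_j$, we get
	\[\lambda(t)\geq\binom{q}{t}^{k/p}2^{-t/2}(t!)^{(k+1)/2}.\]
	It remains to use that $\binom qt\geq q^t/(3^tt!)$ and $3\sqrt2<5$.
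\end{proof}

Note that $\kappa>0$ precisely when $p$ is smaller than the exponent $2k/(k+1)$ of Bohnenblust and Hille \cite{BH31}. In this case a high power of one form is much smaller than a product of low powers of many independent forms with the same total degree.

To pass from one to the other, let
\[h_T(y)=\sum_{b_1+\cdots+b_r=T}y_1^{b_1}\cdots y_r^{b_r}\qquad\text{and}\qquad\Delta(y)=\prod_{1\leq i<j\leq r}(y_j-y_i).\]
Since $h_T$ is the Schur polynomial of the partition with one part, we have the classical identity (see \cite[Sec.~I.3]{Macdonald95})
\begin{equation}\label{eq:alternant}
	h_T(y)\,\Delta(y)=\det\big(y_i^{a_j}\big)_{i,j=1}^r,
\end{equation}
where $(a_1,\ldots,a_r)=(0,1,\ldots,r-2,T+r-1)$. When $T$ is large, each term of the determinant contains a high power of only one variable. We will always take $T=rs$, in which case
\begin{equation}\label{eq:multinomial}
	\frac{T!}{(s!)^r}\geq\frac{(T/3)^T}{s^T}=\Big(\frac r3\Big)^T.
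\end{equation}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}
\begin{proof}[Proof of the upper bound]
	Let $P$ and $Q$ have degrees $m$ and $n$, with $m+n=d$. They have at most $(N+d)^m/m!$ and $(N+d)^n/n!$ terms, respectively. The product of these two numbers is at most
	\[\frac{2^d(N+d)^d}{d!}\leq6^d\Big(1+\frac Nd\Big)^d.\]
	By H\"older's inequality and Lemma~\ref{lem:l2},
	\[|P|_p|Q|_p\leq\Big(6\Big(1+\frac Nd\Big)\Big)^{d\left(\frac1p-\frac12\right)}\,3^d\,|PQ|_2,\]
	and $|PQ|_2\leq|PQ|_p$ because $p\leq2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
	Since $\mathcal{C}_p(d,N)\geq1$, we may assume that $d$ is large and that $N\geq3d$. Set
	\[k=\lceil\log d\rceil,\qquad q=\lfloor d/k\rfloor,\qquad r=\lfloor N/d\rfloor.\]
	If $\kappa<0$, then $1/p-1/2<1/(2\log d)$ and the claimed lower bound is again trivial. We therefore assume that $\kappa\geq0$.

	The hypothesis on $N$ gives $kr^2\ll d/\log d$. Let $s$ be the largest integer such that $rs+\binom r2\leq q$, and put $T=rs$. Then $s\geq1$, $T+r-1\leq q$ and
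	\begin{equation}\label{eq:degrees}
		k\Big(T+\binom r2\Big)\leq d,\qquad kT=d+O\Big(\frac{d}{\log d}\Big).
	\end{equation}
	Let $L_1,\ldots,L_r$ be independent copies of \eqref{eq:L} in disjoint sets of variables. This requires $rkq\leq N$ variables. Define the homogeneous polynomials
	\[P=h_T(L_1,\ldots,L_r)\qquad\text{and}\qquad Q=\Delta(L_1,\ldots,L_r).\]
	By \eqref{eq:degrees} their product has degree at most $d$. Multiplying by a power of a variable changes none of the norms, so \eqref{eq:product} applies.

	The products $L_1^{b_1}\cdots L_r^{b_r}$ for different $(b_1,\ldots,b_r)$ have no monomials in common, and
	\[|L_1^{b_1}\cdots L_r^{b_r}|_p=|L_1^{b_1}|_p\cdots|L_r^{b_r}|_p.\]
	The $b$th power of a monomial of $L_i$ occurs in $L_i^b$ with a unimodular coefficient, whence $|Q|_p\geq1$. It follows that $|P|_p^p\leq\mathcal{C}_p(d,N)^p|PQ|_p^p$ for every choice of the coefficients. We take expectations, keep only the term $(L_1\cdots L_r)^s$ of $P$, and use \eqref{eq:alternant} to get
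	\[\lambda(s)^{rp}\leq\mathcal{C}_p(d,N)^p\;r!\prod_{j=1}^r\lambda(a_j)^p.\]
	We have $a_1+\cdots+a_r=T+\binom r2$ and $a_r\geq T$. Since $\kappa\geq0$, Lemma~\ref{lem:powers} and \eqref{eq:multinomial} give
	\[\mathcal{C}_p(d,N)\geq\frac{10^{-d}}{r!\,q^{kr^2}}\Big(\frac{T!}{(s!)^r}\Big)^\kappa\geq\frac{10^{-d}}{r!\,q^{kr^2}}\Big(\frac r3\Big)^{\kappa T}.\]
	Here $r!\,q^{kr^2}=e^{O(d)}$, and \eqref{eq:degrees} shows that
	\[\kappa T=d\Big(\frac1p-\frac12\Big)+O\Big(\frac{d}{\log d}\Big).\]
	The claim follows, since $r\leq d$ and $r\asymp1+N/d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}
We first treat a finite model. Let $m$ and $n$ be positive integers, and put $d=m+n$ and $t=100^d$. Let $X$ be a finite set partitioned into blocks $X_1,\ldots,X_t$. We say that two subsets of $X$ are \emph{separated} if no block meets both of them. For a function $f$ on subsets of $X$, we write $\|f\|$ for its $\ell^2$ norm.

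\begin{lemma}\label{lem:blocks}
	Let $f$ and $g$ be complex functions on the subsets of $X$ with $m$ and $n$ elements, respectively. For $U\subset X$ with $d$ elements, set
	\begin{equation}\label{eq:twisted}
		h(U)=\sum_{\substack{S\cup T=U\\|S|=m,\ |T|=n}}c(S,T)f(S)g(T),
	\end{equation}
	where $|c(S,T)|\leq1$, and $c(S,T)=1$ if $S$ and $T$ are separated. Suppose that for every $j$ there are $S_j,T_j\subset X_j$ with $|f(S_j)g(T_j)|\geq\eta>0$. Then
	\[\|h\|\geq\tfrac12\,3^{-d}\eta.\]
\end{lemma}
\begin{proof}
	For $\theta\in\mathbb{R}^t$, put
	\[f_\theta(S)=f(S)\exp\Big(\sum_{j=1}^t\theta_j|S\cap X_j|\Big),\]
	and define $g_\theta$ and $h_\theta$ in the same way. These three functions also satisfy \eqref{eq:twisted}. Writing $\theta^*=\max_j\theta_j$, we have
	\begin{equation}\label{eq:scaling}
		\|f_\theta\|\,\|g_\theta\|\geq\eta e^{d\theta^*}\qquad\text{and}\qquad\|h_\theta\|\leq e^{d\theta^*}\|h\|.
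	\end{equation}
	By the first inequality, $\|f_\theta\|\,\|g_\theta\|$ attains its minimum on the hyperplane $\theta_1+\cdots+\theta_t=0$. We fix a minimizer $\theta$ and let $\Phi$ be the minimal value.

	Let $S$ and $T$ be independent random sets, chosen with probabilities proportional to $|f_\theta(S)|^2$ and $|g_\theta(T)|^2$. Put $u_j=\mathbb{E}|S\cap X_j|$ and $v_j=\mathbb{E}|T\cap X_j|$. The partial derivative of $\log(\|f_\theta\|\,\|g_\theta\|)$ with respect to $\theta_j$ is $u_j+v_j$. At the minimizer these derivatives are all equal, and their sum is $d$. Thus $u_j+v_j=d/t$, and the probability that $S$ and $T$ are not separated is at most $\sum_ju_jv_j\leq d^2/(4t)$. In other words,
	\begin{equation}\label{eq:collisions}
		\sum_{S,T\text{ not separated}}|f_\theta(S)g_\theta(T)|^2\leq\frac{d^2}{4t}\,\Phi^2.
	\end{equation}

	Introduce a variable $y_A$ for every non-empty subset $A$ of a block. For $U\subset X$, let $y^U$ be the product of the variables $y_{U\cap X_j}$ over the blocks that meet $U$. The monomial $y^U$ determines $U$ and has degree at most $|U|$, and $y^Sy^T=y^{S\cup T}$ if $S$ and $T$ are separated. Set
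	\[F=\sum_Sf_\theta(S)y^S,\qquad G=\sum_Tg_\theta(T)y^T,\qquad H=\sum_Uh_\theta(U)y^U.\]
	Then $H=FG-E_1+E_2$, where
	\begin{align*}
		E_1&=\sum_{S,T\text{ not separated}}f_\theta(S)g_\theta(T)\,y^Sy^T,\\
		E_2&=\sum_{\substack{S,T\text{ not separated}\\S\cap T=\emptyset}}c(S,T)f_\theta(S)g_\theta(T)\,y^{S\cup T}.
	\end{align*}
	In each of these sums a given monomial arises from at most $2^d$ pairs $(S,T)$. The Cauchy--Schwarz inequality and \eqref{eq:collisions} therefore give
	\[|E_1|_2+|E_2|_2\leq\frac{2^{d/2}d}{\sqrt t}\,\Phi\leq\tfrac12\,3^{-d}\Phi,\]
	where we used that $2d(3\sqrt2/10)^d\leq1$ for $d\geq2$. On the other hand, $|FG|_2\geq3^{-d}\Phi$ by Lemma~\ref{lem:l2}. Hence $\|h_\theta\|=|H|_2\geq\frac123^{-d}\Phi$, and the lemma follows from \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
	Let $P$ and $Q$ be homogeneous of degrees $m$ and $n$, with $m+n=d$. We may assume that $m,n\geq1$ and that $|P|_p=|Q|_p=1$.

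	Choose multi-indices $\alpha$ and $\beta$ independently, with probabilities $|P_\alpha|^p$ and $|Q_\beta|^p$. Define the random word $\xi=(\xi_1,\ldots,\xi_d)$ by
	\[z_{\xi_1}\cdots z_{\xi_m}=z^\alpha\qquad\text{and}\qquad z_{\xi_{m+1}}\cdots z_{\xi_d}=z^\beta,\]
	listing each of the two parts in non-decreasing order. For $A\subset\{1,\ldots,d\}$, let $\gamma(A)$ be the multi-index of the monomial $\prod_{a\in A}z_{\xi_a}$. For a non-zero multi-index $\delta$, set
	\[w(\delta)=\sum_{A\neq\emptyset}\mathbb{P}\big(\gamma(A)=\delta\big)\qquad\text{and}\qquad W(\delta)=\max\;w(\delta_1)\cdots w(\delta_l),\]
	where the maximum is over all ways to write $\delta=\delta_1+\cdots+\delta_l$ with $l\geq1$ non-zero parts. We also put $W(0)=1$. It is clear that
	\begin{equation}\label{eq:W1}
		W(\delta+\delta')\geq W(\delta)W(\delta')\qquad\text{and}\qquad W(\delta)\geq\mathbb{P}\big(\gamma(A)=\delta\big)
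	\end{equation}
	for every $A$. Since $\sum_\delta w(\delta)\leq2^d$, we also have for $k\geq1$ that
	\begin{equation}\label{eq:W2}
		\sum_{|\delta|=k}W(\delta)\leq\sum_{l=1}^k2^{dl}\leq2^{dk+1}.
	\end{equation}

	Let $X$ consist of $t=100^d$ blocks $X_j=\{j\}\times\{1,\ldots,d\}$, and label the blocks by independent copies of $\xi$. Each $U\subset X$ then has a multi-index $\gamma(U)$, which counts its labels, and a weight
	\[\omega(U)=\prod_{j=1}^tW\big(\gamma(U\cap X_j)\big).\]
	By \eqref{eq:W1}, the weights are almost surely positive. For a polynomial $R$, define
	\[R^*(U)=\omega(U)^{-1/p}\,\partial^{\gamma(U)}R(0)=\omega(U)^{-1/p}\,\gamma(U)!\,R_{\gamma(U)}.\]
	Leibniz's rule shows that $f=P^*$, $g=Q^*$ and $h=(PQ)^*$ satisfy \eqref{eq:twisted} with
	\[c(S,T)=\Big(\frac{\omega(S)\,\omega(T)}{\omega(S\cup T)}\Big)^{1/p}.\]
	This equals $1$ if $S$ and $T$ are separated, and it is at most $1$ by \eqref{eq:W1}.

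	We next find $\eta$. Let $S_j$ consist of the first $m$ elements of $X_j$ and $T_j$ of the last $n$. By \eqref{eq:W2},
	\[\mathbb{E}|f(S_j)g(T_j)|^{-p}\leq\sum_{|\alpha|=m}W(\alpha)\sum_{|\beta|=n}W(\beta)\leq4\cdot2^{d^2}.\]
	As $p\geq1$, the same bound holds for $\mathbb{E}|f(S_j)g(T_j)|^{-1}$. We sum over $j$ and apply Markov's inequality. With probability at least $2/3$,
	\begin{equation}\label{eq:eta}
		\min_{1\leq j\leq t}|f(S_j)g(T_j)|\geq\eta=\frac{1}{12\,t\,2^{d^2}}.
	\end{equation}

	To bound $h$ from above, fix $U\subset X$ with $d$ elements, and let $U_1,\ldots,U_l$ be its non-empty intersections with the blocks. The multi-indices $\gamma(U_i)$ are independent. By the second inequality in \eqref{eq:W1}, the probability that they equal $\delta_1,\ldots,\delta_l$ is at most the resulting value of $\omega(U)$. Consequently,
	\[\mathbb{E}|h(U)|^p\leq\sum_{\delta_1,\ldots,\delta_l}\big|d!\,(PQ)_{\delta_1+\cdots+\delta_l}\big|^p\leq d^d(d!)^p\,|PQ|_p^p,\]
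	since a multi-index of size $d$ is an ordered sum of $l\leq d$ parts in at most $d^d$ ways. Thus $\mathbb{E}|h(U)|\leq d^dd!\,|PQ|_p$. There are at most $(td)^d/d!$ sets $U$, so with probability at least $2/3$,
	\begin{equation}\label{eq:hupper}
		\|h\|\leq\sum_U|h(U)|\leq3(td^2)^d\,|PQ|_p.
	\end{equation}

	Choose a labelling for which both \eqref{eq:eta} and \eqref{eq:hupper} hold. Lemma~\ref{lem:blocks} gives $|PQ|_p^{-1}\leq72\,t\,2^{d^2}(3td^2)^d$. Recalling that $t=100^d$, we conclude that
	\[\mathcal{C}_p(d)\leq72\,(300d^2)^d\,200^{d^2}.\qedhere\]
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}
We apply Theorem~\ref{thm:finite} with $N=\lfloor d^{3/2}/\log d\rfloor$ and obtain
\[\log\mathcal{C}_p(d)\geq d\Big(\frac1p-\frac12\Big)\Big(\frac12\log d-\log\log d\Big)+O(d).\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Convolution equations on $\ell^1$}\label{sec:conv}
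For a formal power series $R$ in the variables $z_1,z_2,\ldots$ and $a>0$, set
\[[R]_a=\sum_\alpha\frac{|\alpha|!}{a^{|\alpha|}}\,|R_\alpha|.\]
This quantity is non-increasing in $a$. Since $\binom{j+k}{j}a^jb^k\leq(a+b)^{j+k}$, we have
\begin{equation}\label{eq:submult}
	[RS]_{a+b}\leq[R]_a[S]_b.
\end{equation}

Suppose that $f$ is holomorphic and bounded by $M$ on the ball of radius $3a$ about a point $z\in\ell^1$. For $|\alpha|=k\geq1$, Cauchy's estimate on the polydisc with radii $ea\alpha_i/k$ gives $|\partial^\alpha f(z)|\leq Mk^k(ea)^{-k}\leq Mk!\,a^{-k}$. Hence $R(\partial)f=\sum_\alpha R_\alpha\partial^\alpha f$ satisfies
\begin{equation}\label{eq:cauchy}
	|R(\partial)f(z)|\leq M[R]_a.
\end{equation}
If $[R]_a<\infty$ for every $a>0$, then the series defining $R(\partial)f$ converges absolutely and locally uniformly for every holomorphic function $f$ on an open subset of $\ell^1$. Moreover, \eqref{eq:cauchy} shows that $R(\partial)$ is a convolution operator on $H_b(\ell^1)$, with the topology of uniform convergence on bounded sets.

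\begin{theorem}\label{thm:malgrange}
	There are a power series $\varphi$, with $\varphi(0)=1$ and $[\varphi]_a<\infty$ for every $a>0$, and a function $g\in H_b(\ell^1)$ such that the equation
	\[\varphi(\partial)f=g\]
	has no holomorphic solution in any neighbourhood of the origin. In particular, $\varphi(\partial)$ is a non-zero convolution operator on $H_b(\ell^1)$ which is not surjective.
\end{theorem}

We need a variant of the construction in Section~\ref{sec:finite} in which $Q$ is close to the constant $1$, so that infinitely many such factors can be multiplied. Let $P^\circ$ denote the homogeneous part of $P$ of highest degree.

\begin{lemma}\label{lem:nearone}
	Let $K\geq1$ and $0<\varepsilon\leq1$. For arbitrarily large $n$ there are polynomials $P$ and $Q$ with $\deg Q\leq\deg P=n$ and $Q(0)=1$ such that
	\[[Q-1]_\varepsilon\leq\varepsilon\qquad\text{and}\qquad n!\,|P^\circ|_1\geq K^n[PQ]_1.\]
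\end{lemma}
\begin{proof}
	Fix an integer $r\geq3\cdot2500^2K^4$. We will choose first $B\geq1$ and then $s$ sufficiently large. Put $T=rs$, $n=2T$ and $q=T+r-1$. Let $L_1,\ldots,L_r$ be independent copies of \eqref{eq:L} with $k=2$ in disjoint sets of variables, and set $M_i=q^{-2}L_i$. Then $|M_i|_1=1$, and Lemma~\ref{lem:powers} with $p=1$ and $\kappa=1/2$ gives
	\begin{equation}\label{eq:quadratic}
		25^{-t}(t!)^{-1/2}\leq\mathbb{E}|M_i^t|_1\leq4^t(t!)^{-1/2},\qquad0\leq t\leq q.
	\end{equation}
	With $y_i=iB+M_i$, define
	\[P=h_T(y_1,\ldots,y_r),\qquad Q=\frac{\Delta(y_1,\ldots,y_r)}{\Delta(B,2B,\ldots,rB)}=\prod_{i<j}\Big(1+\frac{M_j-M_i}{(j-i)B}\Big).\]
	We have $Q(0)=1$, $\deg Q\leq r^2$ and $|Q-1|_1\leq(1+2/B)^{r^2}-1$. We can therefore fix $B$, depending only on $r$ and $\varepsilon$, so that $[Q-1]_\varepsilon\leq\varepsilon$.

	The polynomial $P$ has degree $n$, and $P^\circ=h_T(M_1,\ldots,M_r)$. Keeping only the term $(M_1\cdots M_r)^s$, we get from \eqref{eq:quadratic} and \eqref{eq:multinomial} that
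	\begin{equation}\label{eq:Plarge}
		n!\,\mathbb{E}|P^\circ|_1\geq(T!)^2\,25^{-T}(s!)^{-r/2}\geq(T!)^{3/2}\,25^{-T}\Big(\frac r3\Big)^{T/2}.
	\end{equation}
	On the other hand, \eqref{eq:alternant} and \eqref{eq:submult} give $[PQ]_1\ll_{r,B}\sum_i[y_i^q]_{1/2}$. By \eqref{eq:quadratic} and the inequality $(2t)!\leq4^t(t!)^2$,
	\[\mathbb{E}[y_i^q]_{1/2}\leq\sum_{t=0}^q\binom qt(rB)^{q-t}\,64^t(t!)^{3/2}\leq e^{rB}\,64^q(q!)^{3/2}.\]
	Since $q!\leq q^r\,T!$, it follows for all large $s$ that
	\begin{equation}\label{eq:PQsmall}
		\mathbb{E}[PQ]_1\leq100^T(T!)^{3/2}.
	\end{equation}
	By \eqref{eq:Plarge}, \eqref{eq:PQsmall} and the choice of $r$, we have $n!\,\mathbb{E}|P^\circ|_1\geq K^n\,\mathbb{E}[PQ]_1$. The required inequality thus holds for some choice of the coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malgrange}]
	For $\nu\geq1$, apply Lemma~\ref{lem:nearone} with $K=\nu^2$ and $\varepsilon=2^{-\nu}$ to obtain $P_\nu$ and $Q_\nu$ with $n_\nu=\deg P_\nu\geq\nu$. We use disjoint sets of variables for different $\nu$, and set $\varphi=\prod_\nu Q_\nu$. By \eqref{eq:submult}, for every $J\geq0$ we have
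	\[\Big[\prod_{\nu>J}Q_\nu\Big]_{2^{-J}}\leq\prod_{\nu>J}\big(1+2^{-\nu}\big)\leq e.\]
	The product of the first $J$ factors is a polynomial, so $[\varphi]_a<\infty$ for every $a>0$. Since the terms of $\varphi/Q_\nu$ are among those of $\varphi$, we also have $[\varphi/Q_\nu]_a\leq[\varphi]_a$.

	Define
	\[g_\nu(z)=\sum_\alpha\frac{n_\nu!}{\alpha!}\,\frac{|(P_\nu^\circ)_\alpha|}{(P_\nu^\circ)_\alpha}\,z^\alpha\qquad\text{and}\qquad g=\sum_{\nu=1}^\infty\nu^{-n_\nu}g_\nu,\]
	where the first sum is over the non-zero coefficients of $P_\nu^\circ$. The multinomial theorem gives $|g_\nu(z)|\leq\|z\|_{\ell^1}^{n_\nu}$, so $g\in H_b(\ell^1)$. The polynomials $g_\mu$ with $\mu\neq\nu$ vanish at the origin and involve none of the variables of $P_\nu$. Therefore
	\begin{equation}\label{eq:glarge}
		P_\nu(\partial)g(0)=\nu^{-n_\nu}\,n_\nu!\,|P_\nu^\circ|_1\geq\nu^{n_\nu}[P_\nu Q_\nu]_1.
	\end{equation}

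	Suppose that $\varphi(\partial)f=g$ near the origin. Choose $0<a\leq1$ such that $f$ is holomorphic and bounded, by $M$ say, on the ball of radius $3a$. Differentiating term by term and using \eqref{eq:cauchy} and \eqref{eq:submult}, we find that
	\begin{align*}
		|P_\nu(\partial)g(0)|=|(P_\nu\varphi)(\partial)f(0)|&\leq M\,[\varphi/Q_\nu]_{a/2}\,[P_\nu Q_\nu]_{a/2}\\
		&\leq M\,[\varphi]_{a/2}\,(2/a)^{2n_\nu}\,[P_\nu Q_\nu]_1,
	\end{align*}
	because $\deg(P_\nu Q_\nu)\leq2n_\nu$. For large $\nu$ this contradicts \eqref{eq:glarge}.
\end{proof}

\end{document}
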